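\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\Ds}{D_{\mathtt{s}}}
\newcommand{\CID}{C_{\mathtt{ID}}}
\newcommand{\LID}{L_{\mathtt{ID}}}

\begin{document}

\title{Minimax Converse for Identification via Channels without Channel Resolvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
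\maketitle

\begin{abstract}
Watanabe's minimax converse for identification via channels is proved, in a slightly sharper
form, by one short induction on sets of messages. The induction compares the entropy of a set of
messages with the variance of their acceptance regions. It uses no random coding, soft covering
or $M$-types. Applied to a transmission code of maximal size, the same inequality bounds the
size of an identification code directly by that of a transmission code. The converse parts of
the general capacity formula and of the second-order coding theorem then follow without any
saddle-point theorem.
\end{abstract}

\section{Introduction}

In identification via channels, the receiver only has to decide whether one message of its
choice was sent. Ahlswede and Dueck \cite{AD89} found that, with stochastic encoding, the number
of messages can be doubly exponential in the block length. Han and Verd\'u \cite{HV92,HV93}
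proved the strong converse by a method that has since become standard. One replaces every
encoder by an $M$-type, that is, the empirical distribution of $M$ input symbols, having almost
the same output distribution; then one counts $M$-types. The replacement step is known as
channel resolvability. A survey of this method is given in \cite{Bru24}, and a version based on
hypergraph covering in \cite{Ahl06}.

For channels without the strong converse property, the method long failed to give a tight
bound. Steinberg \cite{Ste98} proposed to approximate only a truncated part of the output
distribution, but Hayashi \cite[Remark 2]{Hay06} found a gap in the argument. Watanabe
\cite{Wat22} closed the gap by truncating with respect to a single auxiliary output
distribution. His minimax converse \cite[Theorem 1]{Wat22} is proved by a soft covering lemma
for random codebooks, a count of $M$-types, and a chain of triangle inequalities. Combining it
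with Polyanskiy's saddle-point theorem \cite{Pol13}, he showed that the identification capacity
of a general channel equals its transmission capacity.

Two later approaches are close to our subject. Takahashi and Watanabe \cite{TW25} construct the
$M$-types deterministically by the multiplicative weight update algorithm, and obtain the
resolvability theorem for memoryless channels. Singh \cite{Sin26a,Sin26b} derives converses for
quantum channels by covering the set of outputs in a weighted Euclidean norm, by means of
Sudakov's inequality. Both approaches still approximate the channel outputs. To our knowledge,
the argument of \cite{Wat22} has remained the simplest proof of the minimax converse.

In this paper, we prove that converse without approximating anything. Take any set of at least
two messages. For each of them, some input symbol favors its acceptance region over the average
acceptance region of the set. Sorting the messages by this symbol lowers their entropy by at
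most $\log|\cX|$, and lowers the variance of their acceptance regions by at least a fixed
amount. Since the initial variance is bounded, so is the initial entropy. This is the whole
proof; it is written out in Theorem \ref{thm:main}.

We also remove the saddle-point theorem from the derivation of the capacity. A transmission
code to which no codeword can be added supplies a suitable auxiliary output measure, and we
obtain
\begin{align} \label{eq:intro}
\log N^\star(\ep,\delta|W) \le \frac{\log|\cX|}{\eta^2}\, T^\star(\ep+\delta+\eta|W),
\end{align}
where $N^\star$ and $T^\star$ are the optimal sizes of identification and transmission codes.
Thus converses for transmission carry over to identification.

Several ingredients come from earlier work. Truncation by one fixed output measure is the idea
of \cite{Wat22}, which builds on \cite{Ste98}. Counting acceptance regions instead of encoders
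goes back to the converse for identification with feedback \cite{AD89b}. Bounding the number of
steps of a procedure by a quadratic potential is familiar from the perceptron theorem
\cite{Nov62} and from regularity lemmas \cite{FK99}, and variance is used to bound packing
numbers in \cite{Hau95}. The closest precedent for our change of viewpoint is Zhang's work
\cite{Zha02} on linear function classes, where covering numbers are bounded through mistake
bounds as an alternative to Maurey's sampling lemma. Maximal codes are due to Feinstein
\cite{Fei54}, and the set function in \eqref{eq:F} and its increments were used by Barman and
Fawzi \cite{BF18} to compare codes with the meta converse. We have not found the induction
below or the bound \eqref{eq:intro} in the literature.

\paragraph*{Notation}
Alphabets are finite, and logarithms are natural, with $\log 0=-\infty$. We write $\cP(\cX)$
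for the set of distributions on $\cX$, and $H(p)$ for the entropy of $p$. For a nonnegative
kernel $W$ and $P\in\cP(\cX)$, we put $P\times W(x,y):=P(x)W(y|x)$ and
$PW(y):=\sum_x P(x)W(y|x)$. Likewise, $P\times Q(x,y):=P(x)Q(y)$. In statements involving
double logarithms, we assume $|\cX|\ge2$.

\section{Problem Formulation of Identification via Channels} \label{sec:problem}

Let $W$ be a channel from $\cX$ to $\cY$, and let $0\le\ep,\delta<1$. An
$(N,\ep,\delta)$-ID code for $W$ consists of encoders $P_1,\ldots,P_N\in\cP(\cX)$ and
acceptance regions $\cD_1,\ldots,\cD_N\subseteq\cY$ such that
\begin{align} \label{eq:ID}
P_iW(\cD_i^c)\le\ep \quad\text{for all } i, \qquad
P_iW(\cD_j)\le\delta \quad\text{for all } i\neq j.
\end{align}
The regions may overlap. The supremum of $N$ over such codes is denoted by
$N^\star(\ep,\delta|W)$.

For $Q\in\cP(\cY)$ and $\gamma\in\mathbb{R}$, let
\begin{align*}
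\cS(Q,\gamma):=\big\{(x,y)\in\cX\times\cY : W(y|x)\le e^\gamma Q(y)\big\}.
\end{align*}
The following is the main theorem of \cite{Wat22}, which we prove in Section \ref{sec:main}.

\begin{theorem}[Minimax converse] \label{thm:minimax}
Let $Q\in\cP(\cY)$, $\gamma\in\mathbb{R}$, and let $M$ be a positive integer. If an
$(N,\ep,\delta)$-ID code with $N>|\cX|^M$ exists, then
\begin{align*}
\ep+\delta\ge\inf_{P\in\cP(\cX)}P\times W(\cS(Q,\gamma))-\sqrt{\frac{e^\gamma}{M}}.
\end{align*}
\end{theorem}

\section{Hypothesis Testing and Transmission Codes} \label{sec:testing}

The material of this section is needed only for the consequences of Theorem \ref{thm:minimax},
not for its proof. For $P_Z,Q_Z\in\cP(\cZ)$ and $0<\alpha<1$, let $\beta_\alpha(P_Z,Q_Z)$ be
the minimum of $\sum_z Q_Z(z)\psi(z)$ over all tests $\psi:\cZ\to[0,1]$ with
$\sum_z P_Z(z)\psi(z)\ge1-\alpha$. With $Z\sim P_Z$, let
\begin{align*}
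\Ds^\alpha(P_Z\|Q_Z):=\sup\bigg\{\gamma\in\mathbb{R}:
\Pr\bigg(\log\frac{P_Z(Z)}{Q_Z(Z)}\le\gamma\bigg)\le\alpha\bigg\}.
\end{align*}

A transmission code is a nonempty set $\cC\subseteq\cX$. Under maximum likelihood decoding,
its average probability of success is $F(\cC)/|\cC|$, where
\begin{align} \label{eq:F}
F(\cC):=\sum_y\max_{c\in\cC}W(y|c).
\end{align}
We call $\cC$ an $\alpha$-code if $F(\cC)\ge(1-\alpha)|\cC|$; every singleton is one. Let
$T^\star(\alpha|W)$ be the largest size of an $\alpha$-code.

The next lemma contains the meta converse \cite{PPV10} and the Verd\'u--Han inequality
\cite{VH94}. We include the short proof.

\begin{lemma} \label{lem:transmission}
Let $P_\cC$ be the uniform distribution on an $\alpha$-code $\cC$, and let
$(X,Y)\sim P_\cC\times W$. For all $Q\in\cP(\cY)$ and $t>0$,
\begin{align}
\beta_\alpha(P_\cC\times W,P_\cC\times Q)&\le 1/|\cC|, \label{eq:meta}\\
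\Pr\big(W(Y|X)\le t|\cC|Q(Y)\big)&\le\alpha+t. \label{eq:VH}
\end{align}
\end{lemma}
\begin{proof}
Let $\varphi:\cY\to\cC$ be a maximum likelihood decoder, and let
$\cE=\{(x,y):x=\varphi(y)\}$. Then $P_\cC\times W(\cE)\ge1-\alpha$ and
$P_\cC\times Q(\cE)=1/|\cC|$, which gives \eqref{eq:meta}. The part of the event in
\eqref{eq:VH} outside $\cE$ has probability at most $\alpha$. The part inside $\cE$ has
probability at most $t|\cC|\cdot P_\cC\times Q(\cE)=t$.
\end{proof}

\section{Main Result: Minimax Converse by Splitting Messages} \label{sec:main}

For a function $g:\cY\to[0,\infty)$, regarded as an unnormalized output distribution, define
\begin{align*}
K(g):=\sum_y g(y), \qquad m(g):=\min_x\sum_y\min\{W(y|x),g(y)\}.
\end{align*}
Thus every row of the channel has mass at least $m(g)$ lying below $g$.

\begin{theorem} \label{thm:main}
Let $g:\cY\to[0,\infty)$, and suppose that $\Delta:=m(g)-\ep-\delta>0$. Then every
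$(N,\ep,\delta)$-ID code satisfies
\begin{align} \label{eq:main}
\Delta^2\log N\le K(g)\log|\cX|.
\end{align}
\end{theorem}
\begin{proof}
Put $K=K(g)$ and $\tW(y|x)=\min\{W(y|x),g(y)\}$. Since $\tW\le W$ and
$P_i\tW(\cY)\ge m(g)$, the conditions \eqref{eq:ID} give
\begin{align} \label{eq:gap}
P_i\tW(\cD_i)-P_i\tW(\cD_j)\ge (m(g)-\ep)-\delta=\Delta \qquad (i\neq j).
\end{align}
Let $u_i:\cY\to\{-1,1\}$ equal $1$ exactly on $\cD_i$. For a nonempty set $\cA$ of messages,
let $u_\cA=\frac{1}{|\cA|}\sum_{i\in\cA}u_i$. Write $\|u\|^2=\sum_y g(y)u(y)^2$, so that
$\|u_i\|^2=K$. We show by induction on $|\cA|$ that
\begin{align} \label{eq:claim}
\Delta^2\log|\cA|\le\big(K-\|u_\cA\|^2\big)\log|\cX|.
\end{align}
The choice $\cA=\{1,\ldots,N\}$ then gives \eqref{eq:main}.

If $|\cA|=1$, both sides vanish. If $|\cA|\ge2$, then \eqref{eq:gap} gives, for each
$i\in\cA$,
\begin{align*}
\sum_y P_i\tW(y)\big(u_i(y)-u_\cA(y)\big)
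=\frac{2}{|\cA|}\sum_{j\in\cA\setminus\{i\}}\big(P_i\tW(\cD_i)-P_i\tW(\cD_j)\big)\ge\Delta.
\end{align*}
The left side is an average over $x\sim P_i$, so we can choose $x_i\in\cX$ with
\begin{align} \label{eq:witness}
\sum_y\tW(y|x_i)\big(u_i(y)-u_\cA(y)\big)\ge\Delta.
\end{align}
Split $\cA$ into the classes $\cA_x=\{i\in\cA:x_i=x\}$, discard the empty ones, and put
$p_x=|\cA_x|/|\cA|$. Average \eqref{eq:witness} over $i\in\cA_x$ and apply the
Cauchy--Schwarz inequality. As $\sum_y\tW(y|x)\le1$ and $\tW(y|x)\le g(y)$, we get
\begin{align*}
\Delta^2\le\bigg(\sum_y\tW(y|x)\big(u_{\cA_x}(y)-u_\cA(y)\big)\bigg)^2
\le\|u_{\cA_x}-u_\cA\|^2.
\end{align*}
In particular $\cA_x\neq\cA$, so \eqref{eq:claim} holds for every class. Moreover, since
$u_\cA=\sum_x p_xu_{\cA_x}$,
\begin{align} \label{eq:increment}
\sum_x p_x\|u_{\cA_x}\|^2=\|u_\cA\|^2+\sum_x p_x\|u_{\cA_x}-u_\cA\|^2\ge\|u_\cA\|^2+\Delta^2.
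\end{align}
Using $H(p)\le\log|\cX|$ and the induction hypothesis, and then \eqref{eq:increment}, we
conclude that
\begin{align*}
\Delta^2\log|\cA|&=\Delta^2H(p)+\sum_x p_x\Delta^2\log|\cA_x|\\
&\le\bigg(\Delta^2+K-\sum_x p_x\|u_{\cA_x}\|^2\bigg)\log|\cX|
\le\big(K-\|u_\cA\|^2\big)\log|\cX|. \qedhere
\end{align*}
\end{proof}

The minimax converse is the case $g=e^\gamma Q$.

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
We have $K(e^\gamma Q)=e^\gamma$. Since $W(y|x)\le e^\gamma Q(y)$ on $\cS(Q,\gamma)$,
\begin{align} \label{eq:m-vs-S}
m(e^\gamma Q)\ge\min_x\sum_{y:(x,y)\in\cS(Q,\gamma)}W(y|x)=\inf_P P\times W(\cS(Q,\gamma)).
\end{align}
Hence it suffices to show $\Delta\le\sqrt{e^\gamma/M}$ for $\Delta=m(e^\gamma Q)-\ep-\delta$.
This is clear if $\Delta\le0$. Otherwise, Theorem \ref{thm:main} gives
$\Delta^2M\log|\cX|<\Delta^2\log N\le e^\gamma\log|\cX|$, and so $\Delta^2M<e^\gamma$.
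\end{proof}

\begin{remark}
The quantity $K-\|u_\cA\|^2$ is the variance of $u_i$ for $i$ uniform on $\cA$. Repeated
splitting gives each message a string of input symbols, and these strings form a prefix code.
By \eqref{eq:increment}, each symbol uses up variance at least $\Delta^2$, so the mean length
of the strings is at most $K/\Delta^2$. In this reading, \eqref{eq:main} is Shannon's lower
bound on the mean length of a prefix code. The string of message $i$ depends on the whole ID
code, and it is not required to approximate $P_i$ or $P_iW$.
\end{remark}

\begin{remark}
The gain in strength over \cite{Wat22} is small: the integer $M$ disappears, and the right side
of \eqref{eq:m-vs-S} is replaced by the left side. The two proofs share the truncation and one
use of the Cauchy--Schwarz inequality. The random codebook, its second moment calculation, the
count of $M$-types and the triangle inequalities of \cite[Lemma 3 and Theorem 1]{Wat22} are
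replaced by the splitting step.
\end{remark}

For the rest of this section, let $\eta>0$ and $\alpha:=\ep+\delta+\eta<1$. By Theorem
\ref{thm:main},
\begin{align} \label{eq:recipe}
m(g)\ge\alpha \quad\Longrightarrow\quad
\log N^\star(\ep,\delta|W)\le\frac{\log|\cX|}{\eta^2}\,K(g).
\end{align}
We apply this to two choices of $g$.

\begin{corollary} \label{cor:Ds}
It holds that
\begin{align*}
\log\log N^\star(\ep,\delta|W)\le\inf_{Q\in\cP(\cY)}\max_{x\in\cX}
\Ds^\alpha(W(\cdot|x)\|Q)+\log\log|\cX|+2\log(1/\eta).
\end{align*}
\end{corollary}
\begin{proof}
Fix $Q$ and a real number $\gamma>\max_x\Ds^\alpha(W(\cdot|x)\|Q)$; if there is no such
$\gamma$, this $Q$ can be ignored. By the definition of $\Ds^\alpha$, the middle term of
\eqref{eq:m-vs-S} exceeds $\alpha$. Apply \eqref{eq:recipe} to $g=e^\gamma Q$, take logarithms,
and take the infimum over $\gamma$ and $Q$.
\end{proof}

Point masses are input distributions, so the maximum over $x$ is at most
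$\sup_P\Ds^\alpha(P\times W\|P\times Q)$. Hence Corollary \ref{cor:Ds} implies
\cite[Corollary 1]{Wat22}, without the additive constant $2$ that appears there.

The second choice of $g$ is the upper envelope of an optimal transmission code.

\begin{theorem} \label{thm:comparison}
It holds that
\begin{align*}
\log N^\star(\ep,\delta|W)\le\frac{\log|\cX|}{\eta^2}\,T^\star(\alpha|W).
\end{align*}
\end{theorem}
\begin{proof}
Let $\cC$ be a largest $\alpha$-code, and let $g(y)=\max_{c\in\cC}W(y|c)$. Then
$K(g)=F(\cC)\le|\cC|$, so by \eqref{eq:recipe} it remains to check that $m(g)\ge\alpha$. For
$x\in\cC$, we have $\sum_y\min\{W(y|x),g(y)\}=1$. For $x\notin\cC$, the set $\cC\cup\{x\}$ is
not an $\alpha$-code, and the identity $\min\{a,b\}=a+b-\max\{a,b\}$ gives
\begin{align*}
\sum_y\min\{W(y|x),g(y)\}&=1+F(\cC)-F(\cC\cup\{x\})\\
&>1+(1-\alpha)|\cC|-(1-\alpha)(|\cC|+1)=\alpha. \qedhere
\end{align*}
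\end{proof}

\begin{corollary} \label{cor:beta}
With $r:=\log\log|\cX|+2\log(1/\eta)$, it holds that
\begin{align*}
\log\log N^\star(\ep,\delta|W)
&\le\sup_{P\in\cP(\cX)}\inf_{Q\in\cP(\cY)}\big[-\log\beta_\alpha(P\times W,P\times Q)\big]+r\\
&\le\inf_{Q\in\cP(\cY)}\sup_{P\in\cP(\cX)}\big[-\log\beta_\alpha(P\times W,P\times Q)\big]+r.
\end{align*}
\end{corollary}
\begin{proof}
For the first inequality, combine Theorem \ref{thm:comparison} with \eqref{eq:meta}, taking $P$
uniform on a largest $\alpha$-code. The second holds for any function of $P$ and $Q$.
\end{proof}

These are the two bounds of \cite[Corollary 2]{Wat22}, again without the constant $2$. Their
right sides coincide by \cite{Pol13}. We do not need this fact, because we reach the sup-inf
bound first.

\section{Capacity for General Channels}

A general channel is an arbitrary sequence $\bm{W}=\{W^n\}_{n=1}^\infty$ of channels from
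$\cX^n$ to $\cY^n$.

\begin{definition}
The $(\ep,\delta)$-ID capacity $\CID(\ep,\delta|\bm{W})$ is the supremum of all $R$ for which
there are $(N_n,\ep_n,\delta_n)$-ID codes for $W^n$ with
\begin{align} \label{eq:errors}
\limsup_{n\to\infty}\ep_n\le\ep,\qquad\limsup_{n\to\infty}\delta_n\le\delta,
\end{align}
and $\liminf_{n\to\infty}\frac1n\log\log N_n\ge R$.
\end{definition}

For an input process $\bm{X}=\{X^n\}$ with output process $\bm{Y}=\{Y^n\}$, let
\begin{align*}
\underline{I}^\ep(\bm{X}\wedge\bm{Y}):=\sup\bigg\{a:\limsup_{n\to\infty}
\Pr\bigg(\frac1n\log\frac{W^n(Y^n|X^n)}{P_{Y^n}(Y^n)}\le a\bigg)\le\ep\bigg\}.
\end{align*}
The direct part is due to Hayashi \cite{Hay06}, and we quote it without proof.

\begin{proposition} \label{prop:direct}
For $0\le\ep,\delta<1$, we have
$\CID(\ep,\delta|\bm{W})\ge\sup_{\bm{X}}\underline{I}^\ep(\bm{X}\wedge\bm{Y})$.
\end{proposition}

The converse part, \cite[Theorem 2]{Wat22}, follows from Theorem \ref{thm:comparison}.

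\begin{theorem} \label{thm:general}
If $\ep+\delta<1$, then
$\CID(\ep,\delta|\bm{W})\le\sup_{\bm{X}}\underline{I}^{\ep+\delta}(\bm{X}\wedge\bm{Y})$.
\end{theorem}
\begin{proof}
Take a sequence of codes that achieves $R$, and put $\alpha_n=\ep_n+\delta_n+1/n$. For large
$n$ we have $\alpha_n<1$. Let $\cC_n$ be a largest $\alpha_n$-code for $W^n$, and let $X^n$ be
uniform on $\cC_n$; for the remaining $n$, choose $X^n$ arbitrarily. Theorem
\ref{thm:comparison} with $\eta=1/n$ gives $\log N_n\le n^3|\cC_n|\log|\cX|$. Hence, for any
$a<R$, we have $e^{na}\le|\cC_n|/n$ for all large $n$. Now \eqref{eq:VH} with $Q=P_{Y^n}$ and
$t=1/n$ yields
\begin{align*}
\Pr\bigg(\frac1n\log\frac{W^n(Y^n|X^n)}{P_{Y^n}(Y^n)}\le a\bigg)\le\ep_n+\delta_n+\frac2n.
\end{align*}
By \eqref{eq:errors}, this shows $a\le\underline{I}^{\ep+\delta}(\bm{X}\wedge\bm{Y})$. Let $a$
increase to $R$.
\end{proof}

The two bounds meet at $\delta=0$.

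\begin{corollary}
For every general channel and $0\le\ep<1$, we have
$\CID(\ep,0|\bm{W})=\sup_{\bm{X}}\underline{I}^\ep(\bm{X}\wedge\bm{Y})$.
\end{corollary}

For $\ep=0$, the right side is the transmission capacity \cite{VH94}. The strong converse
property has not been assumed.

\section{Second-Order Coding Rate}

Let $W^n$ now be $n$ uses of a discrete memoryless channel $W$ with capacity $C(W)$. Let
$\LID(\ep,\delta|W)$ be the supremum of
\begin{align*}
\liminf_{n\to\infty}\frac{1}{\sqrt n}\big(\log\log N_n-nC(W)\big)
\end{align*}
over sequences of ID codes satisfying \eqref{eq:errors}, and let
$\LID(\ep|W):=\lim_{\delta\to0}\LID(\ep,\delta|W)$.

Let $V_{\min}$ and $V_{\max}$ be the extreme values of
$\mathbb{E}\big[\mathrm{Var}\big(\log\frac{W(Y|X)}{P_Y(Y)}\,\big|\,X\big)\big]$ over
capacity-achieving input distributions. Put $V_\alpha=V_{\min}$ for $\alpha<1/2$, and
$V_\alpha=V_{\max}$ otherwise. We use the second-order converse for transmission in the form of
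\cite[Theorem 1]{TT13}: if $0<\alpha<1$ and $V_\alpha>0$, then
\begin{align} \label{eq:TT}
\log T^\star(\alpha|W^n)\le nC(W)+\sqrt{nV_\alpha}\,\Phi^{-1}(\alpha)+\tfrac12\log n+O(1),
\end{align}
where $\Phi$ is the standard normal distribution function. This gives the converse part of
\cite[Theorem 3]{Wat22}.

\begin{theorem}
If $0<\ep<1$ and $V_\ep>0$, then $\LID(\ep|W)\le\sqrt{V_\ep}\,\Phi^{-1}(\ep)$.
\end{theorem}
\begin{proof}
Take $\alpha\in(\ep,1)$ so close to $\ep$ that $V_\alpha=V_\ep$. Let $0<\delta<\alpha-\ep$ and
$\eta=(\alpha-\ep-\delta)/2$. Under \eqref{eq:errors}, we have $\ep_n+\delta_n+\eta\le\alpha$
for large $n$. Since $T^\star$ is nondecreasing in the error probability, Theorem
\ref{thm:comparison} gives $\log\log N_n\le\log T^\star(\alpha|W^n)+O(\log n)$. By
\eqref{eq:TT}, we get $\LID(\ep,\delta|W)\le\sqrt{V_\ep}\,\Phi^{-1}(\alpha)$. Let
$\delta\to0$, and then let $\alpha$ decrease to $\ep$.
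\end{proof}

The matching lower bound is derived in \cite[Section VI-A]{Wat22} from the codes of
\cite{Hay06}; we have nothing to add to that part.

\section{Discussion}

We have obtained the converse results of \cite{Wat22} from the single inequality
\eqref{eq:main}. The choice $g=e^\gamma Q$ gives the minimax converse, and the envelope of a
maximal transmission code gives the comparison \eqref{eq:intro}, from which the asymptotic
converses follow. The encoders enter the proof only through the existence of the symbols in
\eqref{eq:witness}, so no output distribution has to be simulated.

Like the bounds of \cite{Wat22}, ours depend on the two error probabilities only through their
sum. They therefore leave open the gap between Proposition \ref{prop:direct} and Theorem
\ref{thm:general} when $\delta>0$. It would be interesting to know whether a splitting rule
that treats the two errors differently can narrow it.

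\end{document}
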